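\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\game}{\mathcal G}
\newcommand{\re}[1]{\xrightarrow{#1}}
\newcommand{\tin}{\text{ in }}
\newcommand{\up}{{\uparrow}}

\title{A Short Proof of the Characterization of Positionality\\ by Universal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider quantitative two-player games of infinite duration on arbitrary graphs. Ohlmann proved that a valuation is positional if it admits well-ordered monotone universal graphs, and that the converse holds when the valuation has a neutral color.

We give a short proof of this theorem. Both directions pass through one property: however the vertices of a graph are grouped into classes, one can choose a representative in each class so that redirecting all edges to the representatives increases no value. Positionality amounts to this choice principle, and universal graphs express the corresponding well-ordering principle. The two are equivalent for the same reason as in set theory.

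The neutral color appears in only one lemma. In a separate section we prove that lemma without it. The characterization therefore holds for all valuations, and the Neutral Letter Conjecture follows.
\end{abstract}

\section{Introduction}

\paragraph{Games and positionality.}
Two players, Eve and Adam, build an infinite path in a directed graph with colored edges, each move being chosen by the owner of the current vertex. A valuation assigns a cost to the resulting sequence of colors, and Eve tries to keep this cost low. The valuation is positional if, on every graph, she can play optimally while looking only at the current vertex.

Ohlmann~\cite{Ohl23} showed that a valuation is positional if it admits universal graphs that are monotone and well-ordered. He also proved the converse for valuations with a neutral color~$\eps$. This characterization has become a standard tool. It underlies, for instance, the descriptions of positional $\omega$-regular objectives~\cite{CO26} and of prefix-independent positional objectives in $\mathbf\Sigma^0_2$~\cite{OS26}.

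\paragraph{Earlier proofs.}
The first implication descends from arguments of Emerson and Jutla~\cite{EJ91} and Klarlund~\cite{Kla92}. A strategy is folded into a positional one by keeping, among the occurrences of each vertex, one of least rank.

The converse is the harder direction. The proof in~\cite{Ohl21,Ohl23} starts from a graph and builds a game in which Adam may at any time offer Eve a set of vertices to choose from. A positional strategy in that game is used to add $\eps$-edges to the graph. The result is closed under $\eps$-paths and then quotiented by $\eps$-cycles, and each of these three transformations is shown to preserve values. Casares and Ohlmann~\cite{CO25} adapted this game to strategies with memory. For finite graphs there is another proof, by saturation~\cite{CFGO22}.

The closest work to ours is a recent paper of Sun~\cite{Sun26} on unions of prefix-independent objectives. Its Lemma~4.1 constructs monotone graphs for such an objective when words are read in blocks of at least two letters. Sun makes the players alternate in Ohlmann's game, and obtains a well-order by repeatedly removing the element that Eve chooses.

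\paragraph{Neutral colors.}
Ohlmann conjectured that adding a neutral color preserves positionality, so that his converse would need no assumption; the question goes back to Kopczy\'nski~\cite{Kop08}. This Neutral Letter Conjecture holds for $\omega$-regular objectives~\cite{CO26}. It is listed as open in~\cite{COSW26}, and Sun's blocks serve to work around it.

\paragraph{Our approach.}
We apply folding to arbitrary graphs, rather than to strategies. Given a partition of the vertices, we keep one representative of each class and redirect the edges accordingly. The property at the center of the proof is that this can always be done without increasing values.

This property is a version of the axiom of choice, and the existence of universal graphs is the matching version of the well-ordering theorem. A well-order gives representatives by taking minima. Representatives give a well-order by Zermelo's construction~\cite{Zer04}. Games are needed only to see that the folding property is the same as positionality. These four steps, of one or two paragraphs each, make up Section~\ref{sec:main} and prove Ohlmann's theorem in full.

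Section~\ref{sec:neutral} is not needed for that proof. It shows that the neutral color can be dropped, which to our knowledge is new.

\paragraph{Comparison with earlier proofs.}
Lemmas~\ref{lem:UF} and~\ref{lem:FP} are the classical argument cut in two. The simplification is in the converse. We add no $\eps$-edges to the graph, take no $\eps$-closure and form no quotient by $\eps$-cycles. Our only game is the given graph with one choice of Eve inserted before each step. Plays cannot stall in it, so the neutrality axiom about words ending in $\eps^\omega$ is never used.

The use of Zermelo's construction in Lemma~\ref{lem:FU}, and the verification that follows it, appear in~\cite[Lemma~4.1]{Sun26}, and we claim no priority for them. There they are combined with a splitting of vertices, a graph of cuts and a splicing lemma. If one restricts to blocks $\eps c$ and discards those steps, what remains is essentially our Lemmas~\ref{lem:PF} and~\ref{lem:FU} combined, for prefix-independent objectives. Our contribution is to isolate the folding property and to derive from it both directions, for all valuations. This also reduces the Neutral Letter Conjecture to a statement with no orders in it, which we then prove.

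\section{Preliminaries}\label{sec:prelim}

We work in ZFC, with the definitions of~\cite{Ohl23}. Fix a nonempty set $C$ of colors.

\paragraph{Graphs.}
A \emph{graph} $G$ has a set of vertices $V(G)$ and a set of edges $E(G)\subseteq V(G)\times C\times V(G)$, written $v\re c v'$. Every vertex is required to have an outgoing edge. A \emph{coloration from $v$} is the word read along an infinite path starting in $v$. A \emph{morphism} $\phi:G\to G'$ is a map on vertices that sends each edge $v\re c v'$ of $G$ to an edge $\phi(v)\re c\phi(v')$ of $G'$.

A \emph{valuation} is a map $\val:C^\omega\to X$, where $X$ is a complete linear order. We write $\val_G(v)$ for the supremum of $\val(w)$ over the colorations $w$ from $v$ in $G$. Every morphism satisfies $\val_G(v)\le\val_{G'}(\phi(v))$. It is \emph{$\val$-preserving} if equality holds for all $v$.

\paragraph{Games.}
A \emph{game} $\game$ consists of a graph $G$, a valuation, and a division of the vertices between Eve and Adam. A \emph{strategy from $v_0$} consists of a graph $S$, a morphism $\pi:S\to G$ and an initial vertex $s_0\in\pi^{-1}(v_0)$, such that Adam's edges lift: if $\pi(s)$ belongs to Adam and $\pi(s)\re c v'$ in $G$, then $s\re c s'$ in $S$ for some $s'\in\pi^{-1}(v')$. The value of the strategy is $\val_S(s_0)$. The infimum of the values of strategies from $v_0$ is denoted $\val_\game(v_0)$.

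A \emph{positional strategy} is a graph $P$ with $V(P)=V(G)$ and $E(P)\subseteq E(G)$ that contains all edges leaving Adam's vertices. It is a strategy from every vertex, so $\val_P\ge\val_\game$. It is \emph{optimal} if $\val_P(v)=\val_\game(v)$ for all $v$. A valuation is \emph{positional} if every game that uses it has an optimal positional strategy.

\paragraph{Neutral colors.}
A color $\eps$ is \emph{neutral} if inserting finitely many $\eps$'s before each letter of a word never changes its value, and if $\val(u\eps^\omega)=\min_w\val(uw)$ for all $u\in C^*$. We use only the following special case of the first condition:
\begin{equation}\label{eq:neutral}
\val(\eps c_0\,\eps c_1\,\eps c_2\dots)=\val(c_0c_1c_2\dots).
\end{equation}

\section{Proof of the characterization}\label{sec:main}

\subsection{Universality, folding, and statement of the theorem}

\paragraph{Universal and monotone graphs.}
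Given a cardinal $\kappa$, a graph $U$ is \emph{$(\kappa,\val)$-universal} if every graph with fewer than $\kappa$ vertices has a $\val$-preserving morphism to $U$. It is \emph{well-monotone} if its vertices carry a well-order such that
\[
u\ge v\re c v'\ge u'\tin U\quad\Longrightarrow\quad u\re c u'\tin U.
\]

\begin{theorem}[Ohlmann~\cite{Ohl23}]\label{thm:main}
Consider the following properties of a valuation $\val$.
\begin{itemize}
\item[\textup{(U)}] For every cardinal $\kappa$, some well-monotone graph is $(\kappa,\val)$-universal.
\item[\textup{(P)}] The valuation $\val$ is positional.
\end{itemize}
Then \textup{(U)} implies \textup{(P)}. If $\val$ has a neutral color, then \textup{(P)} implies \textup{(U)}.
\end{theorem}

Property (U) says exactly that \emph{every graph $G$ has a $\val$-preserving morphism to some well-monotone graph}, and we use it in this form. For one direction, take $\kappa>|V(G)|$. For the other, let $G$ be the disjoint union of all graphs whose vertex set is contained in $\kappa$. It contains a copy of each graph with fewer than $\kappa$ vertices, with the same values.

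\paragraph{Folding.}
Let $G$ be a graph and $\pi:V(G)\to Q$ a surjection onto a set. A \emph{section} $r$ of $\pi$ picks a vertex $r(q)$ in each fiber $\pi^{-1}(q)$. The \emph{folded graph} $G/r$ has vertex set $Q$, and its edges are
\[
q\re c\pi(v')\qquad\text{for each edge } r(q)\re c v'\text{ of }G.
\]
The section is \emph{good} if $\val_{G/r}(\pi(v))\le\val_G(v)$ for all $v\in V(G)$. Our intermediate property is the following.
\begin{itemize}
\item[(F)] For every graph $G$, every surjection $\pi:V(G)\to Q$ has a good section.
\end{itemize}
We prove (U)\,$\Rightarrow$\,(F)\,$\Rightarrow$\,(P), and then (P)\,$\Rightarrow$\,(F)\,$\Rightarrow$\,(U).

\subsection{From structure to positionality}

\begin{lemma}\label{lem:UF}
\textup{(U)} implies \textup{(F)}.
\end{lemma}

\begin{proof}
Let $\phi:G\to U$ be $\val$-preserving, with $U$ well-monotone, and let $r(q)$ minimize $\phi$ on $\pi^{-1}(q)$. An edge $q\re c q'$ of $G/r$ comes from an edge $r(q)\re c v'$ with $\pi(v')=q'$. For every $v\in\pi^{-1}(q)$ we have
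\[
\phi(v)\ge\phi(r(q))\re c\phi(v')\ge\phi(r(q')),
\]
and hence $\phi(v)\re c\phi(r(q'))$ in $U$. Applying this along a path shows that each coloration from $\pi(v)$ in $G/r$ is a coloration from $\phi(v)$ in $U$. Thus $\val_{G/r}(\pi(v))\le\val_U(\phi(v))=\val_G(v)$.
\end{proof}

\begin{lemma}\label{lem:FP}
\textup{(F)} implies \textup{(P)}.
\end{lemma}

\begin{proof}
Let $\game$ be a game on a graph $G$. For each vertex $v$ and each $x\in X$ that is the value of a strategy from $v$, pick one such strategy. Let $S$ be their disjoint union and $\pi:S\to G$ the union of their morphisms. There is a strategy from every vertex, namely $G$ itself, so $\pi$ is surjective. Let $r$ be a good section and $P=S/r$.

The edges of $P$ belong to $G$ because $\pi$ is a morphism. If $v$ belongs to Adam, every edge leaving $v$ lifts to an edge leaving $r(v)$, and so belongs to $P$. Hence $P$ is a positional strategy. As $r$ is good, $\val_P(v)\le\val_S(s_0)$ for the initial vertex $s_0$ of each chosen strategy from $v$. Taking the infimum gives $\val_P(v)\le\val_\game(v)$.
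\end{proof}

\subsection{From positionality to structure}

To find good representatives, we let Eve choose them.

\begin{lemma}\label{lem:PF}
If some color $\eps$ satisfies~\eqref{eq:neutral}, then \textup{(P)} implies \textup{(F)}.
\end{lemma}

\begin{proof}
Consider the game $\game$ on $Q\sqcup V(G)$ in which Eve owns $Q$, with edges
\[
\pi(v)\re\eps v\quad\text{for }v\in V(G),\qquad\qquad v\re c\pi(v')\quad\text{for }v\re c v'\tin G.
\]
Eve can simply follow $G$. Formally, split each vertex $v$ of $G$ into an edge $v^-\re\eps v$, where $v^-$ takes the incoming edges and $v$ the outgoing ones. With the map $v^-\mapsto\pi(v)$, $v\mapsto v$, this graph is a strategy from any initial vertex. By~\eqref{eq:neutral} its value at $v^-$ is $\val_G(v)$, so $\val_\game(\pi(v))\le\val_G(v)$.

Let $P$ be an optimal positional strategy, and let $r(q)\in\pi^{-1}(q)$ be a successor of $q$ in $P$. Each edge $q\re c q'$ of $G/r$ gives a path $q\re\eps r(q)\re c q'$ in $P$. By~\eqref{eq:neutral} again, $\val_{G/r}(\pi(v))\le\val_P(\pi(v))\le\val_G(v)$.
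\end{proof}

The last step turns choices into a well-order, as in~\cite{Zer04} and~\cite[Lemma~4.1]{Sun26}.

\begin{lemma}\label{lem:FU}
\textup{(F)} implies \textup{(U)}.
\end{lemma}

\begin{proof}
Let $G$ be a graph. Consider the graph on pairs $(v,A)$ with $v\in A\subseteq V(G)$, in which $(v,A)\re c(v',A')$ whenever $v\re c v'$ in $G$. The vertex $(v,A)$ has value $\val_G(v)$. By (F), the projection $(v,A)\mapsto A$ onto the nonempty subsets has a good section $A\mapsto(f(A),A)$. The folded graph $H$ has an edge $A\re c A'$ exactly when $f(A)$ has a $c$-successor in $A'$, and
\begin{equation}\label{eq:choice}
\val_H(A)\le\val_G(v)\qquad\text{for all }v\in A.
\end{equation}
Enumerate $V(G)$ by setting $x_\alpha=f(V(G)\setminus\{x_\beta\mid\beta<\alpha\})$ for successive ordinals $\alpha$, until no vertex is left. This well-orders $V(G)$ so that $f(\up v)=v$ for all $v$, where $\up v=\{u\mid u\ge v\}$.

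Let $U$ be the graph on $V(G)$ with an edge $u\re c u'$ whenever $u\ge v\re c v'\ge u'$ for some edge $v\re c v'$ of $G$. It is well-monotone and contains $G$. Take a path $u_0\re{c_0}u_1\re{c_1}\dots$ in $U$, and let $v_i\re{c_i}v_i'$ be an edge of $G$ witnessing its $i$-th edge. Then $v_i'\ge u_{i+1}\ge v_{i+1}$, so $f(\up v_i)=v_i$ has a $c_i$-successor in $\up v_{i+1}$. Therefore
\[
\up v_0\re{c_0}\up v_1\re{c_1}\dots
\]
is a path in $H$. Since $u_0\in\up v_0$, inequality~\eqref{eq:choice} gives $\val(c_0c_1\dots)\le\val_G(u_0)$. The identity $G\to U$ is thus $\val$-preserving.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\section{Removing the neutral color}\label{sec:neutral}

\subsection{Statement and overview}

\begin{theorem}\label{thm:general}
Properties \textup{(U)}, \textup{(F)} and \textup{(P)} are equivalent for every valuation.
\end{theorem}

Only Lemma~\ref{lem:PF} has to be replaced. Throughout this section $\val$ is a positional valuation, and our goal is (F).

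Without $\eps$, each edge of a game can carry the choice of only one player. We first treat the case where the vertices to be merged are never adjacent, which leaves room for both players. We then create this situation by taking several copies of the graph, and obtain one section per copy. Finally we combine these sections into one.

Sun~\cite[Lemmas~4.3 and~4.4]{Sun26} also fixes choices at non-adjacent vertices and uses two copies to leave two options per vertex, in order to build positional strategies for prefix-independent objectives. The new ingredients here are the game in Lemma~\ref{lem:separated}, which reads single letters and works for any valuation, and the majority vote among three copies.

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{lemma}\label{lem:separated}
Let $G$ be a graph, $\pi:V(G)\to Q$ a surjection, and $T\subseteq Q$. Assume that the fibers over $Q\setminus T$ are singletons and that no edge of $G$ has both endpoints in $\pi^{-1}(T)$. Then $\pi$ has a good section.
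\end{lemma}

\begin{proof}
The idea is that Adam announces, one step early, his reply to each possible choice of Eve. Let $\Sigma$ be the set of maps $\sigma$ that assign to each vertex of $G$ one of its outgoing edges. Define a graph $S$ on $V(G)\times\Sigma$ in which each edge $e=(v\re c v')$ of $G$ gives the edges
\[
\begin{array}{ll}
(v,\sigma)\re c(v',\sigma')\ \text{ for all }\sigma,\sigma', & \text{if }\pi(v)\notin T,\\[3pt]
(v,\sigma)\re c(v',\sigma)\ \text{ for all }\sigma\text{ with }\sigma(v)=e,\quad & \text{if }\pi(v)\in T.
\end{array}
\]
Paths in $S$ project to paths in $G$, so $\val_S(v,\sigma)\le\val_G(v)$.

Consider the game on $Q\times\Sigma$ whose edges are the images of those of $S$ under $(v,\sigma)\mapsto(\pi(v),\sigma)$, and in which Eve owns $T\times\Sigma$. Each vertex of Adam has a single preimage, so $S$ is a strategy from any initial vertex. An optimal positional strategy $P$ therefore satisfies
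\begin{equation}\label{eq:sigma}
\val_P(\pi(v),\sigma)\le\val_G(v)\qquad\text{for all }v\text{ and }\sigma.
\end{equation}

Call an edge $v\re c v'$ of $G$ \emph{played} if $(\pi(v),\sigma)\re c(\pi(v'),\sigma)$ belongs to $P$ for some $\sigma$. For each $q\in T$, there is a vertex $r(q)\in\pi^{-1}(q)$ all of whose outgoing edges are played. Otherwise some $\sigma$ would select an unplayed edge at every vertex of this fiber, and $(q,\sigma)$ would have no outgoing edge in $P$. For $q\notin T$, let $r(q)$ be the only vertex of the fiber.

Let $q_0\re{c_0}q_1\re{c_1}\dots$ be a path in $G/r$. If $q_i\in T$, then its $i$-th edge comes from a played edge, so we can choose $\sigma_i=\sigma_{i+1}$ such that
\[
(q_i,\sigma_i)\re{c_i}(q_{i+1},\sigma_{i+1})\tin P.
\]
These choices do not conflict, because $q_i$ and $q_{i+1}$ are never both in $T$. Choose the remaining $\sigma_i$ arbitrarily. If $q_i\notin T$, the displayed edge exists in the game and leaves a vertex of Adam, so it too belongs to $P$. Hence $c_0c_1\dots$ is a coloration from $(q_0,\sigma_0)$ in $P$, and $r$ is good by~\eqref{eq:sigma}.
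\end{proof}

The next lemma provides sections that may be mixed freely, as long as the same index is never used twice in a row.

\begin{lemma}\label{lem:layers}
Let $G$ be a graph, $\pi:V(G)\to Q$ a surjection, and $n\ge2$ an integer. There are sections $r_1,\dots,r_n$ of $\pi$ such that the graph $H$ on $Q\times\{1,\dots,n\}$ given by
\[
(q,i)\re c(q',j)\tin H\quad\iff\quad i\ne j\text{ and }q\re c q'\tin G/r_i
\]
satisfies $\val_H(\pi(v),i)\le\val_G(v)$ for all $v$ and $i$.
\end{lemma}

\begin{proof}
Let $G_0$ be the graph on $V(G)\times\{1,\dots,n\}$ with $(v,i)\re c(v',j)$ whenever $i\ne j$ and $v\re c v'$ in $G$. We call $i$ the layer of $(v,i)$. We have $\val_{G_0}(v,i)=\val_G(v)$, and no edge stays within a layer.

We fold the layers one at a time. For $k=1,\dots,n$, let $\pi_k$ be the map on $V(G_{k-1})$ that sends $(v,k)$ to $(\pi(v),k)$ and fixes the other layers. Lemma~\ref{lem:separated}, with $T=Q\times\{k\}$, gives a good section of $\pi_k$. On layer $k$ it has the form $(q,k)\mapsto(r_k(q),k)$, where $r_k$ is a section of $\pi$. Let $G_k$ be the folded graph. Its edges are images under $\pi_k$ of edges of $G_{k-1}$, so again none stays within a layer, and the construction can continue.

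In $G_n$, the edges leaving $(q,i)$ are the images under $\pi_n\circ\dots\circ\pi_1$ of the edges leaving $(r_i(q),i)$ in $G_0$. Thus $G_n=H$. As the $n$ sections are good, $\val_H(\pi(v),i)\le\val_{G_0}(v,i)=\val_G(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\pi:V(G)\to Q$ be a surjection. We look for a good section $r$. Note that the edges leaving $q$ in $G/r$ depend only on $r(q)$.

Suppose first that every fiber has at most two elements, and apply Lemma~\ref{lem:layers} with $n=3$. For each $q$, at least two of $r_1(q),r_2(q),r_3(q)$ coincide; let $r(q)$ be this vertex. Take a path $q_0\re{c_0}q_1\re{c_1}\dots$ in $G/r$. At each time $t$, at least two indices $i$ satisfy $r_i(q_t)=r(q_t)$, so we can successively choose such an index $i_t$ different from the previous one. Then $(q_0,i_0)\re{c_0}(q_1,i_1)\re{c_1}\dots$ is a path in $H$. Hence $\val(c_0c_1\dots)\le\val_G(v)$ for all $v\in\pi^{-1}(q_0)$, and $r$ is good.

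In general, apply Lemma~\ref{lem:layers} with $n=2$. The projection from $V(H)=Q\times\{1,2\}$ to $Q$ has fibers of size two, so by the first case it has a good section $q\mapsto(q,i(q))$. Folding $H$ along this section gives exactly $G/r$, where $r(q)=r_{i(q)}(q)$. Therefore
\[
\val_{G/r}(\pi(v))\le\val_H(\pi(v),1)\le\val_G(v).
\]
This proves that (P) implies (F). The other implications are Lemmas~\ref{lem:UF}, \ref{lem:FP} and~\ref{lem:FU}.
\end{proof}

\subsection{Adding a neutral color}

Let $\eps\notin C$. For an infinite word $w$ over $C\cup\{\eps\}$, let $w_C$ be obtained by erasing all $\eps$'s. The neutral extension of $\val$ is given by $\val^\eps(w)=\val(w_C)$ if $w_C$ is infinite, and by $\val^\eps(w)=\inf_{w'\in C^\omega}\val(w_Cw')$ otherwise. Ohlmann~\cite{Ohl23} remarks that removing the assumption from his theorem is equivalent to the following statement. We supply the deduction.

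\begin{corollary}[Neutral Letter Conjecture]
If $\val$ is positional, then so is $\val^\eps$.
\end{corollary}

\begin{proof}
We first find a word $z\in C^\omega$ such that $\val(uz)\le\val(uw)$ for all $u\in C^*$ and $w\in C^\omega$. Take the tree on $C^*$ with edges $x\re c xc$. For each nonempty $u$, add a fresh path colored $u$ that ends at the root. Give all vertices to Eve. Any coloration from the root in an optimal positional strategy is a suitable $z$.

Now let $H$ be a graph over $C\cup\{\eps\}$. Define a graph $G$ over $C$ by starting from $V(H)$, putting $v\re c v'$ whenever $H$ has a path from $v$ to $v'$ colored by a word of $\eps^*c$, and attaching to each vertex a fresh infinite path colored $z$. Every coloration from $v\in V(H)$ in $G$ is either $w_C$, or $uz$ with $u$ a prefix of $w_C$, for some coloration $w$ from $v$ in $H$. By the choice of $z$, we get $\val_G(v)\le\val^\eps_H(v)$.

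Theorem~\ref{thm:general} gives a $\val$-preserving morphism $\psi:G\to U$ with $U$ well-monotone. Adding the edges $u\re\eps u'$ for all $u\ge u'$ yields a well-monotone graph $U'$. If $w$ is a coloration from $u$ in $U'$, then by monotonicity $w_C$ is a coloration from $u$ in $U$, or a finite prefix of one. Hence $\val^\eps_{U'}(u)\le\val_U(u)$.

For $v\in V(H)$, let $\phi(v)$ be the least $\psi(x)$ among the vertices $x$ that reach $v$ in $H$ by a possibly empty path of $\eps$-edges. If $v\re\eps v'$ in $H$, then $\phi(v)\ge\phi(v')$. If $v\re c v'$ with $c\in C$, and $x$ attains the minimum for $v$, then $x\re c v'$ in $G$, so $\phi(v)=\psi(x)\re c\psi(v')\ge\phi(v')$. Thus $\phi:H\to U'$ is a morphism. Since $\phi(v)\le\psi(v)$ and $U$ is monotone,
\[
\val^\eps_{U'}(\phi(v))\le\val_U(\phi(v))\le\val_U(\psi(v))=\val_G(v)\le\val^\eps_H(v).
\]
So $\val^\eps$ satisfies (U), and it is positional by Theorem~\ref{thm:main}.
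\end{proof}

\section{Conclusion}

Positionality is the ability to choose representatives without increasing values, and universal graphs arise by arranging these choices into a well-order. A neutral color makes the first statement immediate, but neither statement depends on it.

\paragraph{Open problems.}
Kopczy\'nski's conjecture~\cite{Kop08} on unions of prefix-independent positional objectives is known over arbitrary graphs for objectives in $\mathbf\Pi^0_3$~\cite{Sun26}. By Theorem~\ref{thm:general}, the general case asks whether such unions preserve (F). One may also look for a version of (F) with several representatives per class that captures finite memory. Section~\ref{sec:neutral} cannot carry over with the same bounds, since neutral edges can increase memory requirements~\cite{CO25}.

\end{document}
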